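\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Cyl}{{\mathrm{Cyl}}}
\newcommand{\Ent}{{\mathbf{Ent}}}
\newcommand{\var}{{\mathbf{Var}}}
\newcommand{\paral}{/\kern-0.3em/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Poincar\'e Inequality\\ on Hyperbolic Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li and Wu proved that the Brownian bridge measure over hyperbolic space satisfies a Poincar\'e inequality. Their proof, and a later one by Aida, start from Aida's logarithmic Sobolev inequality with an unbounded weight and remove the weight by localisation. We show that no localisation is needed. If the test function is divided by a regularised weight, the resulting error term is cancelled by one application of the entropy inequality. This gives the theorem for all dimensions, time horizons and end points, with a constant that is explicit in terms of the weight.
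\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a space with a gradient $\nabla$, and write $\E$ for integration against $\mu$. We say that $\mu$ satisfies a Poincar\'e inequality if
$$\var(F):=\E(F-\E F)^2\leqslant C\,\E|\nabla F|^2$$
for all $F$ in the domain of $\nabla$. The operator $\nabla^*\nabla$ then has a spectral gap of size at least $1/C$. In infinite dimensions such a bound is often deduced from a logarithmic Sobolev inequality, in which the variance is replaced by
$$\Ent(F^2):=\E\Big[F^2\log\frac{F^2}{\E F^2}\Big].$$
The model case is the inequality of Gross \cite{Gross} for Gaussian measures.

\medskip

{\bf Paths and loops.}
For Brownian motion on a compact manifold, the Poincar\'e inequality on path space is due to Fang \cite{Fang}. On loop groups of compact type, Driver and Lohrenz \cite{DL} obtained a logarithmic Sobolev inequality for the heat kernel measure. The Brownian bridge measure is more delicate: by an example of Eberle \cite{Eberle}, the gap can be absent even over a compact simply connected manifold. Over the hyperbolic space $H^n$, Aida \cite{Aida00} proved that
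\begin{equation}\label{weighted}
\Ent(F^2)\leqslant \E\big[u^2|\nabla F|^2\big],
\end{equation}
where $u$ grows linearly with the maximal distance of the path from its end point. Since $u$ is unbounded, this left the existence of a gap open. It was settled by Chen, Li and Wu \cite{CLW}, and a second proof was given by Aida \cite{Aida15}.

\medskip

{\bf Main Results.}
We give a short proof of the Chen--Li--Wu theorem, stated as Theorem \ref{main} below. It rests on Proposition \ref{removal}: if (\ref{weighted}) holds with a weight whose gradient is bounded by $a$ and which satisfies $\E e^{u^2/K^2}\leqslant 2$, then
$$\var(F)\leqslant 8(1+6a^2)K^2\,\E|\nabla F|^2 .$$
Like both earlier proofs, ours takes from \cite{Aida00} the inequality (\ref{weighted}) and the closability of the gradient. The rest, including the two properties of the weight, is proved here.

\section{The Setting and the Earlier Arguments}

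\subsection{The Pinned Path Spaces}

Let $M=H^n$, with curvature $-1$, distance $d$, and heat kernel $p_t$ for $\frac12\Delta$. Fix $T>0$ and $x_0,y_0\in M$. Let $\C_{x_0,y_0}M$ be the space of continuous paths $\gamma:[0,T]\to M$ from $x_0$ to $y_0$. For $x_0=y_0$ this is the loop space. Under the Brownian bridge measure $\mu=\mu_{x_0,y_0}$, the law of $\gamma|_{[0,t]}$, $t<T$, has density
\begin{equation}\label{density}
\frac{p_{T-t}(\gamma_t,y_0)}{p_T(x_0,y_0)}
\end{equation}
with respect to the law of Brownian motion from $x_0$. As $p_t$ is symmetric, time reversal takes $\mu_{x_0,y_0}$ to $\mu_{y_0,x_0}$.

Let $\Cyl$ consist of the functions
$$F(\gamma)=\varphi(\gamma_{t_1},\dots,\gamma_{t_l}),\qquad 0<t_1<\dots<t_l<T,$$
with $\varphi$ smooth and of bounded first derivative, and let $\Cyl_b$ consist of the bounded ones. Let $H_0$ be the space of absolutely continuous $h:[0,T]\to T_{x_0}M$ with $h_0=h_T=0$ and $\|h\|^2=\int_0^T|\dot h_t|^2dt<\infty$. The gradient $\nabla F(\gamma)\in H_0$ is defined by
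$$\langle\nabla F(\gamma),h\rangle=\sum_{i=1}^l d_i\varphi(\gamma_{t_1},\dots,\gamma_{t_l})\big(\paral_{t_i}h_{t_i}\big),\qquad h\in H_0,$$
where $\paral$ is stochastic parallel translation for the Levi-Civita connection. Its norm $|\nabla F|$ is a bounded function for each $F\in\Cyl$. The operator $\nabla$ on $\Cyl_b$ is closable in $L^2(\mu)$, see \cite{Aida00}, and $\D^{1,2}$ is the domain of its closure.

One may equally start from compactly supported $\varphi$. Indeed, multiply a bounded $\varphi$ by smooth compactly supported functions $0\leqslant\chi_j\leqslant1$ with $\chi_j\to1$ and $|d\chi_j|\leqslant1/j$. Dominated convergence shows that the closure is the same. It also shows that (\ref{weighted}), with $u\in L^2(\mu)$, extends from compactly supported $\varphi$ to $\Cyl_b$.

\subsection{How Can the Weight be Removed?}

Chen, Li and Wu first cut off at large values of $u$, and obtain a weak logarithmic Sobolev inequality with an $L^\infty$ remainder. Following ideas of Barthe--Cattiaux--Roberto \cite{BCR} and Cattiaux--Gentil--Guillin \cite{CGG}, they then slice the test function at a geometric sequence of heights. The weak inequality is applied to each slice with its own parameter, and the remainders are summed. Aida \cite[Section 6]{Aida15} avoids weak inequalities. He decomposes the test function according to the size of the weight, estimates the pieces separately, and controls the localisation errors.

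We apply (\ref{weighted}) instead to $f/\sqrt{R^2+u^2}$, where $f$ is the part of the test function above its median. Division by the weight is a known device. Bobkov and Ledoux \cite[Proposition 3.3]{BL} use it to move the weight in a weighted Poincar\'e inequality to the other side. There the error term can be absorbed only if the constant is small enough, as noted in \cite{CGGR}. The splitting at a median, combined with the entropy inequality, is used in \cite{CLW}. Controlling a potential by entropy goes back at least to \cite{Gross} and is also used in \cite{Aida15}.

Our observation is that these devices can be combined in a single step. After the division, the error term and $f^2$ are both given by potentials quadratic in $u$. For large $R$ the entropy controls the two together, whatever the size of the gradient of $u$.

\section{From a Weighted Logarithmic Sobolev Inequality to a Poincar\'e Inequality}

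We need the entropy inequality in the following form. If $g$ is bounded and vanishes outside a set $S$, and $\phi\geqslant0$ satisfies $\E[\one_Se^\phi]\leqslant1$, then
\begin{equation}\label{entropy}
\E[g^2\phi]\leqslant\Ent(g^2).
\end{equation}
For $g\neq0$, this follows by putting $x=g^2/\E g^2$ in Young's inequality $x\phi\leqslant x\log x-x+e^\phi$ and integrating over $S$.

\begin{proposition}\label{removal}
Let $u$ be a measurable function and $a,K>0$. Suppose that
\begin{enumerate}
\item[(i)] inequality (\ref{weighted}) holds for all $F\in\Cyl_b$;
\item[(ii)] $u$ is the almost sure limit of functions $u_k\in\Cyl$ with $|\nabla u_k|\leqslant a$;
\item[(iii)] $\E e^{u^2/K^2}\leqslant2$.
\end{enumerate}
Then
$$\var(F)\leqslant 8(1+6a^2)K^2\,\E|\nabla F|^2,\qquad F\in\D^{1,2}.$$
\end{proposition}

\begin{proof}
By density we may take $F\in\Cyl_b$. Let $m$ be a median of $F$ and $S=\{F>m\}$, so that $\mu(S)\leqslant\frac12$. Put
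$$R^2=\tfrac43(1+6a^2)K^2,\qquad v=\sqrt{R^2+u^2},\qquad f=(F-m)^+,\qquad g=\frac fv .$$

We first show that
\begin{equation}\label{upper}
\Ent(g^2)\leqslant2\,\E\big[\one_S|\nabla F|^2\big]+\frac{2a^2}{R^2}\,\E[u^2g^2].
\end{equation}
This is (i) together with the quotient rule. To stay within $\Cyl_b$, take smooth functions $\theta_k$ vanishing on $(-\infty,0]$, with $0\leqslant\theta_k'\leqslant1$ and $\theta_k(s)\to s^+$. Let $v_k=\sqrt{R^2+u_k^2}$ and $g_k=\theta_k(F-m)/v_k\in\Cyl_b$. Then
$$v_k\nabla g_k=\theta_k'(F-m)\nabla F-g_k\frac{u_k}{v_k}\nabla u_k,$$
so that (i) gives
$$\Ent(g_k^2)\leqslant2\,\E\Big[\frac{u^2}{v_k^2}\Big(\one_S|\nabla F|^2+a^2g_k^2\frac{u_k^2}{v_k^2}\Big)\Big].$$
The $g_k$ are uniformly bounded and tend to $g$ almost surely. The integrand on the right is at most a constant times $u^2$, which is integrable by (iii). We let $k\to\infty$ by dominated convergence, and use $v\geqslant|u|$ outside the inner bracket and $v\geqslant R$ inside it. This proves (\ref{upper}).

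For a lower bound on the entropy, take
$$\phi=\frac{v^2}{3R^2}+\frac{2a^2u^2}{R^2}=\frac13+\frac{u^2}{4K^2}.$$
By H\"older's inequality, (iii) and $e^2<8$,
$$\E[\one_Se^\phi]\leqslant e^{1/3}\mu(S)^{3/4}\big(\E e^{u^2/K^2}\big)^{1/4}\leqslant e^{1/3}\,2^{-1/2}<1 .$$
Since $vg=f$, inequality (\ref{entropy}) reads
\begin{equation}\label{lower}
\frac{1}{3R^2}\,\E f^2+\frac{2a^2}{R^2}\,\E[u^2g^2]\leqslant\Ent(g^2).
\end{equation}

The term common to (\ref{upper}) and (\ref{lower}) is finite, because $u^2g^2\leqslant f^2$. Cancelling it leaves
$$\E\big[((F-m)^+)^2\big]\leqslant6R^2\,\E\big[\one_{\{F>m\}}|\nabla F|^2\big].$$
Adding the same bound for $-F$, with median $-m$, we obtain
$$\var(F)\leqslant\E(F-m)^2\leqslant6R^2\,\E|\nabla F|^2,$$
and $6R^2=8(1+6a^2)K^2$.
\end{proof}

\begin{remark}
The proof uses no geometry and no special property of $\mu$. In the general setting of \cite[Section 3]{CLW}, one assumes that $u\in\D^{1,2}$, $|\nabla u|\leqslant a$, and that (\ref{weighted}) holds on $\D^{1,2}\cap L^\infty$. Then $g$ is itself admissible, and (\ref{upper}) follows from the chain rule without approximation. So the same argument proves the general criterion for a Poincar\'e inequality given there.
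\end{remark}

\begin{remark}
Conditions (i) and (ii) alone do not imply a Poincar\'e inequality for a general measure, and the power $2$ in (iii) cannot be lowered. For $q>1$ let $\Phi(z)=\int_0^z(1+s^2)^{q/2}ds$, and consider the law on $\R$ of $\Phi(Z)$, with $Z$ standard normal. Gross's inequality gives (\ref{weighted}) with $u\circ\Phi=\sqrt2\,\Phi'$. The derivative $u'(\Phi(z))=\sqrt2\,qz/(1+z^2)$ is bounded, and $\E e^{u^\alpha}<\infty$ for $0<\alpha<2/q$. But $\Phi(Z)$ has no exponential moment, which rules out a Poincar\'e inequality \cite[Section 4.4]{BGL}.
\end{remark}

\section{The Spectral Gap over Hyperbolic Space}

Write
$$r(x)=d(x,y_0),\qquad \rho(\gamma)=\max_{0\leqslant t\leqslant T}r(\gamma_t).$$
The result we quote from Aida \cite{Aida00} is the following. \emph{There is a constant $A=A(n,T)$ such that, for $\mu=\mu_{x_0,y_0}$ and all $F\in\Cyl_b$,}
\begin{equation}\label{Aida}
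\Ent(F^2)\leqslant A^2\,\E\big[(1+\rho)^2|\nabla F|^2\big].
\end{equation}
Aida works with $T=1$ and an arbitrary constant negative curvature. This covers every $T$: dividing both time and the metric tensor by $T$ preserves the bridge measure and $|\nabla F|$, and changes the curvature to $-T$ and $\rho$ to $\rho/\sqrt T$.

\begin{theorem}[Chen--Li--Wu]\label{main}
Let $M=H^n$, $T>0$ and $x_0,y_0\in M$. There is a constant $C<\infty$ such that, under the Brownian bridge measure $\mu_{x_0,y_0}$,
$$\var(F)\leqslant C\,\E|\nabla F|^2\qquad\text{for all }F\in\D^{1,2}.$$
In particular this holds for the measure $\mu_{x_0,x_0}$ on the loop space.
\end{theorem}

\begin{proof}
We apply Proposition \ref{removal} with $u=A(1+\rho)$. Condition (i) is (\ref{Aida}).

For (ii) we smooth the maximum. For $k\geqslant2$ let $t_i=iT/k$, $r_i=r(\gamma_{t_i})$ and
$$\rho_k(\gamma)=\frac1k\log\sum_{i=1}^{k-1}\cosh(kr_i).$$
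The function $\cosh(kr)$ is smooth on $M$, being a polynomial in $\cosh r$. Since $|\rho_k-\max_ir_i|\leqslant(\log k)/k$, we have $\rho_k\to\rho$ on every path. Moreover
$$|\langle\nabla\rho_k,h\rangle|\leqslant\frac{\sum_i\sinh(kr_i)\,|h_{t_i}|}{\sum_i\cosh(kr_i)}\leqslant\max_t|h_t|\leqslant\sqrt T\,\|h\| .$$
So (ii) holds with $u_k=A(1+\rho_k)$ and $a=A\sqrt T$.

For (iii) we prove the known Gaussian tail bound for $\rho$, using time reversal as in \cite{CLW}. Since $\Delta\cosh r=n\cosh r$, the smooth function $\psi=\log\cosh r$ satisfies
$$r-\log2\leqslant\psi\leqslant r,\qquad|d\psi|\leqslant1,\qquad\Delta\psi\leqslant n .$$
Let $X$ be a Brownian motion started at $x_0$ or at $y_0$, and put $b=d(x_0,y_0)+\log2+nT/4$. It\^o's formula for $\psi(X_t)$ gives
$$r(X_t)\leqslant b+N_t,\qquad 0\leqslant t\leqslant T/2,$$
where $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_t\leqslant t$. By the exponential martingale inequality, the probability that $\max_{t\leqslant T/2}r(X_t)>b+s$ is at most $e^{-s^2/T}$ for $s>0$.

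The semigroup property and the Cauchy--Schwarz inequality give $p_t(x,y)^2\leqslant p_t(x,x)p_t(y,y)$, and $p_t(x,x)$ does not depend on $x$. Hence at $t=T/2$ the density (\ref{density}) is at most $D=p_{T/2}(x_0,x_0)/p_T(x_0,y_0)$. The same holds for the reversed bridge. Treating the two halves of the path in turn, we get
$$\mu(\rho>b+s)\leqslant2D\,e^{-s^2/T},\qquad s>0 .$$
Thus $\E e^{cu^2}<\infty$ for some $c>0$. By dominated convergence $\E e^{u^2/K^2}\to1$ as $K\to\infty$, so (iii) holds for large $K$. The theorem follows with $C=8(1+6A^2T)K^2$.
\end{proof}

\begin{remark}
Let $G\backslash H^n$ be a compact hyperbolic manifold. A homotopy class of based loops in it lifts to $\C_{x_0,\sigma x_0}H^n$ for some $\sigma\in G$, and the normalised bridge measure on the class lifts to $\mu_{x_0,\sigma x_0}$. Cylindrical functions lift to $\Cyl_b$ with the same gradient norm. Theorem \ref{main} therefore gives a Poincar\'e inequality on each such class.
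\end{remark}

\end{document}
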